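\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numrmk}[prop]{Remark}
\newtheorem{numex}[prop]{Example}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\com}{^{\bullet}}
\newcommand{\lcom}{_{\bullet}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\hh}{{\mathbb H}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\gG}{{\mathcal G}}
\newcommand{\kK}{{\mathcal K}}
\newcommand{\wW}{{\mathcal W}}
\newcommand{\Obig}{\Omega_{\rm big}}
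\newcommand{\Orel}{\Omega_{\rm rel}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\title{On the Cartan--Getzler Spectral Sequence of a Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Behrend associated to a cofoliation on a smooth stack a spectral
sequence which computes de Rham cohomology from the cohomology of the
vector bundles $\Lambda^j\Omega\otimes S^k\Upsilon$, where
$[\Omega\to\Upsilon]$ is a global resolution of the cotangent complex.
We remove the cofoliation from the hypotheses: if the cotangent
complex has any global resolution, then it has one for which such a
spectral sequence exists.

In fact, every resolution has a canonical spectral sequence, whose
$E_1$-term is the cohomology of iterated extensions of these bundles.
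The extensions are governed by a single {\em curvature class}, and we
kill this class by enlarging the resolution. An example shows that the
enlargement is needed. For a cofoliation we recover Behrend's spectral
sequence. This proves his conjecture that, in the algebraic case too,
it is independent of the realization.

We treat differentiable stacks, holomorphic stacks and algebraic stacks
over any ring, with no condition on the diagonal. The enlargement step,
and no other, requires $2$ to be invertible.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth Artin stack, differentiable, holomorphic or
algebraic. Our subject is the problem of computing the de Rham
cohomology of $X$ from the cohomology of vector bundles on $X$.

\subsubsection{The question}

The Hodge to de Rham spectral sequence
\begin{equation}\label{hodge}
E_1^{p,q}=\hh^q(X,\Lambda^pL_X)\Longrightarrow H^{p+q}_{DR}(X)
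\end{equation}
starts from the hypercohomology of perfect complexes, the exterior
powers of the cotangent complex $L_X$. Suppose that $L_X$ has a
{\em global resolution}, that is, a distinguished triangle
\begin{equation}\label{triangle}
L_X\longrightarrow\Omega\stackrel{\phi}{\longrightarrow}\Upsilon
\longrightarrow L_X[1]
\end{equation}
in which $\Omega$ and $\Upsilon$ are vector bundles. Then
$\Lambda^pL_X$ is a complex with terms
$\Lambda^{p-k}\Omega\otimes S^k\Upsilon$. Behrend~\cite{Beh} asked for
which stacks there is a spectral sequence
\begin{equation}\label{split}
E_1^{m,n}=\bigoplus_{p+k=m}H^n(X,\Lambda^{p-k}\Omega\otimes S^k\Upsilon)
\Longrightarrow H^{m+n}_{DR}(X)\,.
\end{equation}
For a quotient $[X_0/G]$, with $\Omega=\Omega_{X_0}$ and
$\Upsilon={\mathfrak g}^\vee$, it was constructed by
Getzler~\cite{Get}, and its bottom row is the Cartan model. We call
(\ref{split}) a {\em Cartan--Getzler spectral sequence}.

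\subsubsection{What is known}

The main theorem of \cite[\S4.3]{Beh} constructs (\ref{split}) from a
{\em cofoliation} on $X$. This presupposes that $X$ is presented by a
groupoid with a flat multiplicative connection, called a realization
of the cofoliation. The diagonal of $X$ is assumed to be Stein in the
holomorphic case. In the algebraic case it is assumed to be affine,
and the ground field has characteristic zero. Behrend conjectures, in
the Caveat to his theorem, that the algebraic spectral sequence is
independent of the realization. He also suggests that flatness might
be replaced by the existence of a closed 2-form trivializing the
curvature \cite[Remarks 2.17 and 3.14]{Beh}.

Arias Abad and Crainic~\cite{AC} later extended Bott's spectral
sequence to all Lie groupoids. Their coefficients are representations
up to homotopy, so their result is a form of (\ref{hodge}), rather
than of (\ref{split}). The same goes for Totaro's description of the
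Hodge cohomology of affine quotient stacks over any ring
\cite[Theorem 2.1]{Tot}. Kraasch-Tarnowsky~\cite{KT} has a Cartan
model for proper regular Lie groupoids. Accornero, de Melo and
Struchiner~\cite{AMS} attach to a multiplicative connection, not
necessarily flat, a basic subcomplex of a Weil algebra and a
Chern--Weil map, without claiming that this complex computes the
cohomology of the stack.

\subsubsection{This paper}

We show that, if $2$ is invertible, {\em every stack whose cotangent
complex has a global resolution has a Cartan--Getzler spectral
sequence}. This hypothesis is the weakest possible one, since without
it the $E_1$-term of (\ref{split}) is not defined. The precise
statement is Theorem~\ref{main}. There are three steps.

First, any global resolution determines vector bundles $W^m$, filtered
with quotients $\Lambda^{p-k}\Omega\otimes S^k\Upsilon$ for $p+k=m$,
and a natural, multiplicative spectral sequence
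\begin{equation}\label{twisted}
E_1^{m,n}=H^n(X,W^m)\Longrightarrow H^{m+n}_{DR}(X)\,.
\end{equation}
This needs no integrability, and no condition on the diagonal or on
the ground ring.

Second, the filtrations of all $W^m$ split if and only if one class
$$\kappa\in H^1(X,\Upsilon^\vee\otimes\Lambda^2\Omega)$$
vanishes. We call a trivialization of $\kappa$ a {\bf curving}. It is
the intrinsic form of the 2-form proposed by Behrend, but it does not
have to be closed. Its failure to be closed only adds a third
component to the differential $d_1$. A cofoliation provides a closed
curving, and then (\ref{twisted}) is Behrend's spectral sequence. As
we use no realization, his conjecture follows.

Third, every resolution can be enlarged to one which has a curving. It
is easy to kill $\kappa$ by making $\Omega$ larger. But then
$\Upsilon$ grows too, new curvature appears, and repeating the process
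leads to bundles of infinite rank. We give a construction which closes
up in finite rank.

\subsubsection{Sharpness}

Three examples show what can and cannot be asked for.

(i) There is a resolution on a smooth quasi-projective threefold for
which no spectral sequence (\ref{split}) exists, whatever its
differentials (Proposition~\ref{threefold}). So one has to allow
either the extensions $W^m$, or a change of resolution.

(ii) A non-trivial circle gerbe on $S^3$ has a global resolution, but
no resolution with a closed curving (Proposition~\ref{gerbe}). So our
theorem applies to stacks which have no cofoliation.

(iii) In characteristic $2$ there is a resolution no enlargement of
which has a curving (Proposition~\ref{chartwo}). We do not know
whether, in this characteristic, one can always find a curving on some
unrelated resolution.

\subsubsection{The Weil complex}

We encode (\ref{triangle}) as an extension $\Xi$ of $\Upsilon$ by the
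big sheaf of 1-forms. The differential graded algebra generated by
$\Xi$ resolves the de Rham complex, and (\ref{twisted}) is its
hypercohomology spectral sequence.

For the Atiyah extension of a principal bundle on a manifold, this
algebra is the Weil algebra of Beilinson and Kazhdan; see Bloch and
Esnault \cite[\S4]{BE}. The vanishing lemma which lets us return from
big sheaves to vector bundles is a form of an observation of Teleman;
see \cite[\S1]{Beh}, \cite{ST} and \cite[\S2]{Tot}. The curvature of a
multiplicative connection is known to be a groupoid cocycle
\cite{Sal}, and primitives of this cocycle, or of its infinitesimal
version, occur in curved gauge theory \cite{KS,FJKS}.

\subsection{Notation}

\subsubsection{General setup}

The ground ring $\kk$ is $\rr$ in the differentiable case, $\cc$ in
the holomorphic case, and an arbitrary commutative ring in the
algebraic case. In the last case, `manifold' means smooth algebraic
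space over $\kk$. Manifolds need not be separated. A smooth map is a
submersion. A {\bf stack} is the stack associated to a groupoid
$X_1\toto X_0$ of manifolds with smooth source and target maps $s,t$.
We write $X\lcom$ for the nerve, and call $X_0\to X$ an atlas.

\subsubsection{The big site}

A {\bf chart} of $X$ is a smooth map from a manifold $U$ to $X$. As
in~\cite{Beh}, sheaves on $X$ live on the big site, which consists of
the charts and all $X$-morphisms between them, with the \'etale
topology. A sheaf $\fF$ has a {\em component} $\fF_U$ on the small
\'etale site of every chart $U$. Exactness and tensor operations are
componentwise. Because smooth surjections have \'etale local sections,
we have
\begin{equation}\label{descent}
H^n(X,\fF)=H^n(X\lcom,\fF_{X\lcom})
\end{equation}
for every atlas. The right hand side is sheaf cohomology of the
simplicial manifold. In particular, if $X$ is a manifold, the
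cohomology of $\fF$ is that of its component $\fF_X$.

A {\bf vector bundle} is a locally free $\O$-module of finite rank. The
sheaves with components $\Omega^q_U$ and $\Omega^q_{U/X}$ are denoted
by $\Obig^q$ and $\Orel^q$, and we omit $q$ if it is $1$. They are not
vector bundles, although their components are. By definition,
$$H^n_{DR}(X)=\hh^n(X,\Obig\com)\qquad\text{and}\qquad
L_X=[\Obig\to\Orel]\,,$$
where $L_X$ sits in degrees $0$ and $1$.

\section{Resolutions of the Cotangent Complex}

\subsection{A vanishing lemma}

\begin{defn}
An $\O$-module $Q$ on $X$ is {\bf negligible}, if
$H^n(X,V\otimes Q)=0$ for all $n\geq0$ and all vector bundles $V$.
\end{defn}

Negligible modules are closed under extensions and under tensor
product with vector bundles.

\begin{lem}\label{vanish}
For $q>0$, the sheaf $\Orel^q$ is negligible.
\end{lem}
\begin{pf}
Let $V$ be a vector bundle and $\fF=V\otimes\Orel^q$. Choose an atlas.
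On the bisimplicial manifold $Y_{ij}=X_i\times_XX_j$, consider the
sheaf $\gG_{ij}=V\otimes\Omega^q_{Y_{ij}/X_j}$.

For fixed $i$, the simplicial manifold $Y_{i\bullet}$ is the nerve of
an atlas of $X_i$, and $\gG_{i\bullet}$ is the pullback of the vector
bundle $\fF_{X_i}$. By (\ref{descent}), its cohomology is
$H^\ast(X_i,\fF_{X_i})$. Hence
$H^\ast(Y_{\bullet\bullet},\gG)=H^\ast(X,\fF)$.

For fixed $j$, the simplicial manifold $Y_{\bullet j}$ is the nerve of
an atlas of $X_j$, and $\gG_{\bullet j}$ consists of components of the
sheaf $V\otimes\Orel^q$ on the big site of $X_j$. The component of
this sheaf on $X_j$ itself is zero, so by (\ref{descent}) its
cohomology vanishes. Hence $H^\ast(Y_{\bullet\bullet},\gG)=0$.
\end{pf}

\subsection{Definition}

By an {\bf extension} we shall mean an exact sequence of $\O$-modules
$$0\longrightarrow\Obig\longrightarrow\Xi\longrightarrow\Upsilon
\longrightarrow0\,,$$
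where $\Upsilon$ is a vector bundle. We write $N=\Upsilon^\vee$, and
$\bar\xi$ for the image in $\Upsilon$ of a section $\xi$ of $\Xi$. By
Lemma~\ref{vanish}, all groups $\Ext^n(\Upsilon,\Orel)$ vanish.
Therefore the canonical map $\Obig\to\Orel$ extends uniquely to a
linear map $\rho:\Xi\to\Orel$.

\begin{defn}
The extension $\Xi$ is a {\bf resolution}, if $\rho$ is surjective and
$\Omega=\ker\rho$ is a vector bundle. We denote the composition
$\Omega\to\Xi\to\Upsilon$ by $\phi$.
\end{defn}

\begin{lem}\label{same}
Every resolution gives rise to a distinguished triangle
(\ref{triangle}). Up to isomorphism, every triangle (\ref{triangle})
in which $\Omega$ and $\Upsilon$ are vector bundles comes from a
unique resolution.
\end{lem}
\begin{pf}
For any extension, we have an exact sequence of complexes
$$0\longrightarrow L_X\longrightarrow
[\Xi\stackrel{\rho}{\to}\Orel]\longrightarrow\Upsilon
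\longrightarrow0\,.$$
Its connecting morphism goes to the class of $\Xi$ under
$\Hom(\Upsilon,L_X[1])\to\Ext^1(\Upsilon,\Obig)$, and this map is
bijective by Lemma~\ref{vanish}. So morphisms $\Upsilon\to L_X[1]$
correspond to isomorphism classes of extensions, and the homotopy
fibre of such a morphism is $[\Xi\to\Orel]$. This complex is
quasi-isomorphic to a vector bundle in degree $0$ exactly if $\Xi$ is
a resolution.
\end{pf}

\begin{lem}\label{small}
If $\Xi$ is a resolution, then $\Lambda^j\Xi/\Lambda^j\Omega$ is
negligible for all $j$. Thus
$$H^n(X,V\otimes\Lambda^j\Omega)=H^n(X,V\otimes\Lambda^j\Xi)$$
for every vector bundle $V$, and every linear map from a vector bundle
to $\Lambda^j\Xi$ takes values in $\Lambda^j\Omega$.
\end{lem}
\begin{pf}
The components of $0\to\Omega\to\Xi\to\Orel\to0$ are exact sequences
of vector bundles. So $\Lambda^j\Xi/\Lambda^j\Omega$ has a filtration
with quotients $\Lambda^{j-q}\Omega\otimes\Orel^q$, for
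$1\leq q\leq j$. Apply Lemma~\ref{vanish}.
\end{pf}

\subsubsection{Enlargements}

An {\bf enlargement} of the resolution $\Xi$ is an $\O$-module
$\Xi'\supset\Xi$ such that $\Xi'/\Xi$ is a vector bundle. It is again
a resolution. Indeed, $\Xi'/\Obig$ is a vector bundle, and $\rho'$
restricts to $\rho$, by uniqueness. So $\rho'$ is surjective, and its
kernel $\Omega'$ contains $\Omega$ with quotient $\Xi'/\Xi$.

A {\bf pointed bundle} is a vector bundle $A$ with a subbundle
$\O\subset A$, whose generator we call $1$. Given $A$, let $\Xi_A$ be
the pushout of
$$\Xi\longleftarrow\Omega\longrightarrow A\otimes\Omega\,,$$
where the second map is $x\mapsto1\otimes x$. This is an enlargement
of $\Xi$, with quotient $(A/\O)\otimes\Omega$. Since
$\Xi_A/(A\otimes\Omega)=\Orel$, the kernel of $\rho$ on $\Xi_A$ is
$A\otimes\Omega$.

\subsection{Examples}

\begin{numex}\label{manifold}
On a manifold $X$, an exact sequence of vector bundles
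$0\to\Omega_X\to\Omega\to\Upsilon\to0$ defines a resolution, by
pushout along $\Omega_X\to\Obig$.
\end{numex}

\begin{numex}\label{atiyah}
Let $P\to X$ be a principal bundle under a smooth group $G$. For every
chart $U$, the cotangent bundle of $P_U=P\times_XU$ descends to a
bundle $\Theta_U$ on $U$. We obtain the {\bf Atiyah extension}
$$0\longrightarrow\Obig\longrightarrow\Theta\longrightarrow
(\ad P)^\vee\longrightarrow0\,.$$
The sections of $\Lambda^j\Theta$ over $U$ are the invariant $j$-forms
on $P_U$. If $X=[X_0/G]$ and $P=X_0$, then $\Theta$ is a resolution,
with $[\Omega\to\Upsilon]=[\Omega_{X_0}\to{\mathfrak g}^\vee]$.
\end{numex}

\begin{numex}
Every holomorphic $\cc^\ast$-gerbe $X$ over a projective manifold $Y$,
torsion or not, has a resolution. The cohomology sheaves of $L_X$ are
$\Omega_Y$ and $\O$. Choose a surjection
$\Upsilon=\O(-a)^{\oplus r}\to\O$. The obstruction to lifting it to
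$L_X[1]$ lies in $H^2(X,N\otimes\Omega_Y)=H^2(Y,N\otimes\Omega_Y)$,
which is zero for large $a$. The homotopy fibre of a lift is an
extension of $\ker(\Upsilon\to\O)$ by $\Omega_Y$, hence a vector
bundle.
\end{numex}

\begin{numex}\label{connection}
Following \cite[\S2.1]{Beh}, a {\bf connection} on $X_1\toto X_0$ is a
subbundle $E_1\subset T_{X_1}$ which maps isomorphically to
$s^\ast T_{X_0}$ and to $t^\ast T_{X_0}$, and such that
$E_1\toto T_{X_0}$ is a subgroupoid of the tangent groupoid. It is
{\bf flat}, if it is closed under the Lie bracket. A connection
defines a descent datum on $T_{X_0}$, hence a vector bundle $E$ on
$X$. The preimage of $E_1$ in $T_{X_1/X}$ is the graph of a descent
datum on $T_{X_0/X}$, hence defines a vector bundle $N$ on $X$.

For a chart $U$, put $U_n=U\times_XX_n$. The groupoid $U_1\toto U_0$
presents $U$, and the preimage of $E_1$ is a connection on it. So
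$\Omega_{U_0}$ descends to a bundle $\Xi_U$ on $U$. The cotangent
sequences of the two smooth maps $U_0\to U$ and $U_0\to X_0$ descend
to
$$0\to\Omega_U\to\Xi_U\to N^\vee|_U\to0\qquad\text{and}\qquad
0\to E^\vee|_U\to\Xi_U\to\Omega_{U/X}\to0\,.$$
All this is functorial in $U$. Thus $\Xi$ is a resolution, with
$\Omega=E^\vee$ and $\Upsilon=N^\vee$. In the notation of
\cite[\S3.2]{Beh}, $\Xi_U$ is the dual of
$E_{T_U}=E\times_{T_X}T_U$, so $\Xi$ depends only on the anchor
$E\to T_X$.
\end{numex}

\section{Curvings}

\subsection{The curvature class}

\begin{defn}
Let $\Xi\subset\Xi'$ be extensions. A {\bf curving} on $\Xi$ with
values in $\Xi'$ is an additive map of sheaves
$D:\Xi\to\Lambda^2\Xi'$, which agrees with the exterior derivative on
$\Obig$ and satisfies the Leibniz rule
\begin{equation}\label{leibniz}
D(f\xi)=df\wedge\xi+f\,D\xi\,.
\end{equation}
If $\Xi'=\Xi$, we call $D$ simply a curving on $\Xi$.
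\end{defn}

Dually, a curving on $\Xi$ is a compatible family of almost Lie
algebroid structures on the bundles $\Xi_U^\vee$. The Jacobi identity
is not required.

Curvings exist locally: lift a basis of $\Upsilon$ to sections
$\theta_a$ of $\Xi$, and put $D\theta_a=0$. The difference of two
curvings is linear and vanishes on $\Obig$. So the local curvings with
values in $\Xi'$ form a torsor under $N\otimes\Lambda^2\Xi'$. It is
induced from the torsor of local curvings on $\Xi$.

\begin{defn}
The {\bf curvature class} of a resolution $\Xi$ is the class
$$\kappa\in H^1(X,N\otimes\Lambda^2\Xi)=H^1(X,N\otimes\Lambda^2\Omega)$$
of the torsor of local curvings on $\Xi$.
\end{defn}

\begin{numrmk}\label{criterion}
Let $\Xi'$ be an enlargement of $\Xi$. By Lemma~\ref{small}, there is
a curving on $\Xi$ with values in $\Xi'$ if and only if $\kappa$ maps
to zero in $H^1(X,N\otimes\Lambda^2\Omega')$. In particular, this
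condition is necessary for $\Xi'$ to have a curving.
\end{numrmk}

\begin{numex}\label{atiyahcurv}
The exterior derivative of invariant forms is a curving on the Atiyah
extension of any principal bundle.
\end{numex}

\begin{numex}\label{cofol}
A cofoliation \cite[Definition 3.10]{Beh} consists of a surjective
anchor $E\to T_X$ and compatible Lie algebroid structures on all
$E_{T_U}$. It is required to have a {\em realization}. This is a flat
groupoid $X\lcom$ inducing $E\to T_X$, such that pulling back sections
of $E_{T_U}$ to vector fields on $U_0$ preserves brackets, for every
chart $U$.

The Chevalley--Eilenberg differentials of the $E_{T_U}$ form a curving
$D$ on the resolution $\Xi$ of Example~\ref{connection}. The pair
$(\Xi,D)$ depends only on the cofoliation. For every realization, $D$
is the exterior derivative of $U_0$, applied to the forms which come
from $\Xi_U$.
\end{numex}

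\subsubsection{Relation to the curvature of a connection}

Let $\Xi$ be the resolution defined by a connection $E_1$ on
$X_1\toto X_0$. An $X$-morphism $g$ from a chart $U$ to $X_0$ defines
a section $\tilde g$ of $U_0\to U$. Pulling back forms along
$\tilde g$, we get a map
$$r_g:\Xi_U=\tilde g^\ast\Omega_{U_0}\longrightarrow\Omega_U\,,$$
natural in $(U,g)$. It is the identity on $\Omega_U$. On
$\Omega|_U=g^\ast\Omega_{X_0}$, it is the pullback of forms by $g$.

Take $U=X_1$. The difference $r_s-r_t$ factors through a map
$\omega:\Upsilon|_{X_1}\to\Omega_{X_1}$. A tangent vector $v$ of $X_1$
is annihilated by the image of $\omega$ if and only if
$\tilde s_\ast v$ and $\tilde t_\ast v$ correspond under the descent
datum on $T_{U_0}$. These two vectors are the source and the target of
the image of $v$ under the diagonal $X_1\to U_1=X_1\times_XX_1$. So
they correspond if and only if $v\in E_1$. Comparing ranks, we see
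that $\omega$ is an isomorphism onto $E_1^\perp$. We use it to
identify $T_{X_1}/E_1$ with $N|_{X_1}$. The curvature
$\Lambda^2E_1\to T_{X_1}/E_1$, given by the Lie bracket, then becomes a
\v Cech cochain $R\in\Gamma(X_1,N\otimes\Lambda^2\Omega)$.

\begin{prop}\label{frobenius}
The cochain $R$ is a cocycle, and represents $\kappa$ up to sign.
\end{prop}
\begin{pf}
Let $E\lcom\subset T_{X\lcom}$ be the nerve of $E_1\toto T_{X_0}$, so
that $E_n^\vee=\Omega|_{X_n}$. Define $\delta:\Xi_{X_n}\to E_n^\vee$
by $\delta\xi=(r_g\xi)|_{E_n}$, where $g:X_n\to X_0$ is any of the
$n+1$ projections. The choice of $g$ is irrelevant, because $\omega$
has values in $E_1^\perp$. So $\delta$ is a morphism of sheaves on
$X\lcom$, and it is a retraction of $\Omega\subset\Xi$. Hence $\kappa$
is the class of the torsor on $X\lcom$ induced from the torsor of
curvings by $\Lambda^2\delta$.

The sections of the induced torsor on $X_n$ are the additive maps
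$\Xi_{X_n}\to\Lambda^2E_n^\vee$ which send a 1-form $\beta$ to
$d\beta|_{E_n}$ and satisfy the Leibniz rule with respect to $\delta$.
On $X_0$ we have the section $d\circ r_{\id}$. Its two pullbacks to
$X_1$ are $\xi\mapsto(dr_s\xi)|_{E_1}$ and
$\xi\mapsto(dr_t\xi)|_{E_1}$. They differ by
$\xi\mapsto d(\omega\bar\xi)|_{E_1}$. Finally,
$d\beta(v,w)=-\beta([v,w])$, for sections $\beta$ of $E_1^\perp$ and
$v,w$ of $E_1$.
\end{pf}

Thus $\kappa=0$ if and only if $R$ is the coboundary of an $N$-valued
2-form on $X_0$, as envisaged in \cite[Remark 2.17]{Beh}.

\subsection{Killing the curvature class}

\begin{lem}\label{kill}
Let $V$ be a vector bundle and $c\in H^1(X,V)$. There is a pointed
bundle $A$ such that $c$ maps to zero in $H^1(X,A\otimes V)$.
\end{lem}
\begin{pf}
Let $0\to\O\to A\to V^\vee\to0$ have class $c$, and tensor with $V$.
The connecting homomorphism sends
$\id_V\in H^0(X,V^\vee\otimes V)$ to $\pm c$.
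\end{pf}

Let $\Xi$ be an extension. A {\bf $\Xi$-connection} on a vector bundle
$V$ is an additive map $\nabla:V\to\Xi\otimes V$, such that
$\nabla(fv)=df\otimes v+f\nabla v$. Local $\Xi$-connections form a
torsor under $\Xi\otimes\End V$. Tensor products of $\Xi$-connections
are defined as usual. If $V\subset\Xi$, we can compose $\nabla$ with
the exterior product, and the resulting map
$\wedge\nabla:V\to\Lambda^2\Xi$ satisfies (\ref{leibniz}).

\begin{prop}\label{enlarge}
If $2$ is invertible in $\kk$, every resolution has an enlargement
which admits a curving.
\end{prop}
\begin{pf}
We may assume that $X$ is connected. For vector bundles $A$ and $V$,
define a linear map
\begin{align*}
\mu_V:A\otimes A\otimes\Lambda^2V&\longrightarrow\Lambda^2(A\otimes V)\\
a\otimes b\otimes(x\wedge y)&\longmapsto
\tfrac12\big((a\otimes x)\wedge(b\otimes y)
+(b\otimes x)\wedge(a\otimes y)\big)\,.
\end{align*}
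It is well-defined, since the right hand side vanishes for $x=y$. If
$A$ is pointed, then
\begin{equation}\label{unit}
\mu_V\big(1\otimes1\otimes(x\wedge y)\big)=(1\otimes x)\wedge(1\otimes y)\,.
\end{equation}

{\em The first enlargement.} Let $\Xi$ be a resolution. By
Lemma~\ref{small}, the class of the torsor of local $\Xi$-connections
on $\Omega$ comes from an element
$\alpha\in H^1(X,\Omega\otimes\End\Omega)$. Apply Lemma~\ref{kill} to
$c=(\kappa,\alpha)$. We get a pointed bundle $A$ such that $\kappa$
and $\alpha$ both vanish after tensoring their coefficients with $A$.

The map $\Omega\to\Xi_A$ factors through $A\otimes\Omega$. So there is
a $\Xi_A$-connection
$$\nabla^\Omega:\Omega\longrightarrow\Xi_A\otimes\Omega\,.$$
By (\ref{unit}), the map
$\Lambda^2\Omega\to\Lambda^2(A\otimes\Omega)$ factors through
$A\otimes\Lambda^2\Omega$. So, by Remark~\ref{criterion}, there is a
curving
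$$D:\Xi\longrightarrow\Lambda^2\Xi_A$$
on $\Xi$ with values in $\Xi_A$. Both $D|_\Omega$ and
$\wedge\nabla^\Omega$ satisfy (\ref{leibniz}), so their difference is
linear. By Lemma~\ref{small}, applied to the resolution $\Xi_A$, it is
a homomorphism of vector bundles
$$\tau=D|_\Omega-\wedge\nabla^\Omega:\ \Omega\longrightarrow
\Lambda^2(A\otimes\Omega)\,.$$

{\em The second enlargement.} Let $C=A\otimes A$, pointed by
$1\otimes1$. The embedding $a\mapsto1\otimes a$ of $A$ into $C$ gives
$\Xi_A\subset\Xi_C$. Define
$$\tau'=\mu_{A\otimes\Omega}\circ(\id_C\otimes\tau):\
C\otimes\Omega\longrightarrow
A\otimes A\otimes\Lambda^2(A\otimes\Omega)\longrightarrow
\Lambda^2(C\otimes\Omega)\,.$$
By (\ref{unit}), $\tau'$ restricts to $\tau$ on
$\Omega\subset C\otimes\Omega$. Note that $\tau'$ maps
$C\otimes\Omega$ to its own exterior square. This is what makes the
construction stop.

{\em The third enlargement.} Let $P\to X$ be the bundle of those
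frames of $A$ whose first vector is $1$. It is a principal bundle
under the stabilizer of the first basis vector in $GL_r$, where $r$ is
the rank of $A$. This group is smooth. Let $\Theta$ be the Atiyah
extension of $P$. A section of $A$ over $U$ is an equivariant
$r$-tuple of functions on $P_U$, and its differential is a section of
$\Theta\otimes A$. This defines a $\Theta$-connection $\nabla^A$ on
$A$, with $\nabla^A1=0$.

Let $\Xi'$ be the pushout of $\Theta\leftarrow\Obig\to\Xi_C$. It is an
enlargement of $\Xi_C$, with quotient $(\ad P)^\vee$, and hence an
enlargement of $\Xi$. Both $\nabla^A$ and $\nabla^\Omega$ may be
viewed as $\Xi'$-connections. Let $\nabla$ be the tensor product
connection on $C\otimes\Omega=A\otimes A\otimes\Omega$. Because
$\nabla^A1=0$, it restricts to $\nabla^\Omega$ on $\Omega$.

{\em The curving.} As a sheaf of abelian groups, $\Xi'$ is the colimit
of
$$\Theta\longleftarrow\Obig\longrightarrow\Xi\longleftarrow\Omega
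\longrightarrow C\otimes\Omega\,.$$
We map $\Theta$, $\Xi$ and $C\otimes\Omega$ to $\Lambda^2\Xi'$ by
$$d\,,\qquad D\,,\qquad \wedge\nabla+\tau'\,,$$
respectively, where $d$ is the curving of Example~\ref{atiyahcurv}. The
first two maps agree on $\Obig$, where both are the exterior
derivative. The last two agree on $\Omega$, by the definition of
$\tau$. So they define an additive map $\Xi'\to\Lambda^2\Xi'$. It
satisfies (\ref{leibniz}), because each of the three maps does. Thus
it is a curving on $\Xi'$.
\end{pf}

\subsubsection{Characteristic two}

\begin{prop}\label{chartwo}
Over any field of characteristic $2$, there is a stack of finite type
with affine diagonal, and a resolution on it, no enlargement of which
admits a curving.
\end{prop}
\begin{pf}
Let $X_0={\mathbb A}^2$, with coordinates $z=(x,y)$, and let
$\gamma(x,y)=(y,x)$. Let
$X_1=X_0\times{\mathbb F}_2\times{\mathbb G}_a$, where $(z,i,a)$ is an
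arrow from $z$ to $\gamma^iz$. Define composition by
$$(z,i,a)\ast(\gamma^iz,j,b)=(z,\,i+j,\,a+b+ij\,xy)\,.$$
As $xy$ is $\gamma$-invariant, this is a groupoid. The form
$\vartheta=da+i\,x\,dy$ on $X_1$ is multiplicative: its pullback under
composition is the sum of its pullbacks under the two projections
$X_2\to X_1$. For $i=j=1$ this is the identity $d(xy)=x\,dy+y\,dx$,
and the other cases are immediate. So $E_1=\ker\vartheta$ is a
connection. Let $\Xi$ be the associated resolution.

The arrows $(0,i,0)$ form a group $H$ of order $2$, which fixes the
origin. It acts trivially on the line
$(N\otimes\Lambda^2\Omega)|_0$, because the characteristic is $2$. On
the component $i=1$, the bundle $E_1$ is spanned by $\partial_x$ and
$\partial_y+x\,\partial_a$, whose bracket is $\partial_a$. So $R$
restricts to a non-zero homomorphism from $H$ to this line. By
Proposition~\ref{frobenius}, $\kappa$ has non-zero image in
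$H^1\big(H,(N\otimes\Lambda^2\Omega)|_0\big)$.

Now $\Omega|_0$ is the regular representation of $H$, which is an
injective module. So, for every enlargement $\Xi'$, the inclusion
$\Omega|_0\to\Omega'|_0$ has an $H$-equivariant retraction. It follows
that $\kappa$ has non-zero image in
$H^1\big(H,(N\otimes\Lambda^2\Omega')|_0\big)$, and hence in
$H^1(X,N\otimes\Lambda^2\Omega')$. By Remark~\ref{criterion}, $\Xi'$
has no curving.
\end{pf}

\section{The Weil Complex}

Throughout this section, $\Xi$ is a resolution on $X$. Differential
graded algebras are over $\kk$ and strictly commutative, so that odd
elements have square zero.

\subsection{Construction}

\begin{defn}
The {\bf Weil complex} $\wW$ of $\Xi$ is the universal sheaf of
differential graded algebras endowed with a morphism
$\Obig\com\to\wW$ and with an $\O$-linear map $\Xi\to\wW^1$ extending
$\Obig\to\wW^1$.
\end{defn}

Locally, choose sections $\theta_1,\ldots,\theta_r$ of $\Xi$ which
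lift a basis of $\Upsilon$. To extend a linear map from $\Obig$ to
$\Xi$ is to choose images for the $\theta_a$. So the universal problem
is solved locally by
\begin{equation}\label{local}
\wW=\Obig\com\otimes_\kk\Lambda(\theta_1,\ldots,\theta_r)
\otimes_\kk\kk[u_1,\ldots,u_r]\,,\qquad d\theta_a=u_a\,.
\end{equation}
By the universal property, these local solutions glue. Let $F^p\wW$ be
the $p$-th power of the ideal of elements of positive degree. We call
$F$ the {\bf Hodge filtration}.

\begin{lem}\label{qis}
For every $p\geq0$, the map $\Obig^{\geq p}\to F^p\wW$ is a
quasi-isomorphism. In particular, $\hh^n(X,\wW)=H^n_{DR}(X)$.
\end{lem}
\begin{pf}
We use (\ref{local}). In $\Lambda(\theta)\otimes\kk[u]$ we have
$d(\theta u^k)=u^{k+1}$. So $u^{k+1}\mapsto\theta u^k$ is a homotopy
which contracts this complex onto $\kk$, over any ring. It preserves
the number of factors in a monomial. Tensoring $r$ such filtered
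homotopy equivalences with $\Obig\com$ gives the claim.
\end{pf}

From (\ref{local}) we see that $\wW^0=\O$, that $\wW^1=\Xi$, and that
$\wW$ is locally the polynomial algebra over $\Lambda\Xi$ in the
variables $u_a$. The map $\xi\mapsto d\xi$ is linear modulo
$\Lambda^2\Xi$, and sends $\Obig$ into $\Lambda^2\Xi$. So we have a
canonical exact sequence
\begin{equation}\label{wtwo}
0\longrightarrow\Lambda^2\Xi\longrightarrow\wW^2\longrightarrow
\Upsilon\longrightarrow0\,,
\end{equation}
in which $d\xi$ maps to $\bar\xi$. Any local splitting $\sigma$ of
(\ref{wtwo}) induces an isomorphism of graded $\O$-algebras
\begin{equation}\label{sigma}
\Lambda\Xi\otimes S\Upsilon\longrightarrow\wW\,.
\end{equation}
Indeed, $\sigma(\bar\theta_a)=u_a+\lambda_a$, with
$\lambda_a\in\Lambda^2\Xi$, and these elements are again polynomial
generators. Under (\ref{sigma}), $F^p\wW$ corresponds to the sum of
all $\Lambda^j\Xi\otimes S^k\Upsilon$ with $j+k\geq p$. Thus,
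independently of $\sigma$,
$$\gr^p_F\wW^{p+k}=\Lambda^{p-k}\Xi\otimes S^k\Upsilon\,.$$

\subsubsection{The vector bundles $W^m$}

Divide the first two terms of (\ref{wtwo}) by $\Lambda^2\Omega$. Since
$\Lambda^2\Xi/\Lambda^2\Omega$ is negligible, the resulting sequence
has a unique splitting. Let $W^2\subset\wW^2$ be the preimage of the
image of this splitting. Then we have an exact sequence
\begin{equation}\label{smalltwo}
0\longrightarrow\Lambda^2\Omega\longrightarrow W^2\longrightarrow
\Upsilon\longrightarrow0\,.
\end{equation}
Let $W\subset\wW$ be the graded $\O$-subalgebra generated by $\Omega$
and $W^2$.

\begin{prop}\label{bundles}
Every $W^m$ is a vector bundle. The Hodge filtration induces a
filtration of $W^m$ by subbundles, with quotients
$\Lambda^{p-k}\Omega\otimes S^k\Upsilon$, for $p+k=m$. The inclusion
induces isomorphisms $H^n(X,W^m)\to H^n(X,\wW^m)$.
\end{prop}
\begin{pf}
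Locally, choose $\sigma$ with values in $W^2$. Then (\ref{sigma})
identifies $W$ with the subalgebra $\Lambda\Omega\otimes S\Upsilon$.
This proves the first two claims. It also shows that $\wW^m/W^m$ has a
finite filtration with quotients
$(\Lambda^{p-k}\Xi/\Lambda^{p-k}\Omega)\otimes S^k\Upsilon$. These are
negligible by Lemma~\ref{small}.
\end{pf}

The subsheaf $W$ is not stable under $d$. The differential acts on its
cohomology through the isomorphisms of Proposition~\ref{bundles}.

\subsection{The three components of the differential}

\begin{lem}\label{splittings}
The formula $\sigma(\bar\xi)=d\xi-D\xi$ defines a bijection between
curvings $D$ on $\Xi$ and splittings $\sigma$ of (\ref{smalltwo}).
\end{lem}
\begin{pf}
An additive map $D:\Xi\to\Lambda^2\Xi$ is a curving if and only if
$d-D$ is linear and vanishes on $\Obig$. So curvings correspond to
splittings of (\ref{wtwo}). Every global splitting of (\ref{wtwo}) has
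values in $W^2$, because $\wW^2/W^2$ is negligible.
\end{pf}

Fix a curving $D$. By (\ref{sigma}), it gives global identifications
$$\wW=\Lambda\Xi\otimes S\Upsilon\qquad\text{and}\qquad
W=\Lambda\Omega\otimes S\Upsilon\,.$$
Give $\Lambda^{p-k}\Xi\otimes S^k\Upsilon$ the bidegree $(p,k)$. On
generators, we have $d\O\subset\Xi$, then $d\xi=\bar\xi+D\xi$, and
finally $d\Upsilon\subset(\Xi\otimes\Upsilon)\oplus\Lambda^3\Xi$.
Hence
\begin{equation}\label{three}
d=\phi+D+h
\end{equation}
is a sum of three derivations, of bidegrees $(0,1)$, $(1,0)$ and
$(2,-1)$. The derivation $\phi$ is $\O$-linear, vanishes on
$\Upsilon$, and extends $\xi\mapsto\bar\xi$. The derivation $D$
extends the curving. The derivation $h$ is $\O$-linear and vanishes on
$\Xi$. By Lemma~\ref{small}, it is given by a homomorphism of vector
bundles
$$h:\Upsilon\longrightarrow\Lambda^3\Omega\,.$$
Sorting the equation $d^2=0$ by bidegree, we find
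$$\phi^2=[\phi,D]=[D,h]=h^2=0\qquad\text{and}\qquad
D^2+[\phi,h]=0\,.$$
In particular, $D^2\xi=-h(\bar\xi)$ for all sections $\xi$ of $\Xi$.

\begin{defn}
The curving $D$ is {\bf closed}, if $h=0$.
\end{defn}

So $D$ is closed if and only if the dual brackets satisfy the Jacobi
identity. The curving of a cofoliation is closed, and so is the
curving which Example~\ref{atiyahcurv} provides on a quotient stack.

\subsection{Comparison with the complex of a flat groupoid}

In this subsection we work in one of the three categories
of~\cite{Beh}. We only use charts which belong to that category; this
does not change the category of sheaves.

We need the following facts from \cite[\S\S4.1, 4.2]{Beh}. To a flat
groupoid $Y\lcom$, with associated bundles $\Omega$ and $\Upsilon$,
Behrend attaches a complex
$$K(Y\lcom)=\bigoplus_{p,k,n}
\Gamma(Y_n,\Lambda^{p-k}\Omega\otimes S^k\Upsilon)\,.$$
It is functorial for {\em horizontal} morphisms, that is, those which
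preserve the connections. Its differential is a sum
$\partial+\phi+d'+\iota$, where $\partial$ is the \v Cech
differential. The maps $\phi$ and $d'$ preserve $n$, raise $m=p+k$ by
one, and anticommute with $\partial$. The map $\iota$ lowers $n$ by
one and raises $m$ by two. In \v Cech degree zero, $K(Y\lcom)$ is the
algebra of $S\Upsilon$-valued forms on $Y_0$. There, $\phi$ is the
derivation induced by $\Omega_{Y_0}\to\Upsilon|_{Y_0}$, and $d'$ is
the covariant exterior derivative for a flat connection on
$\Upsilon|_{Y_0}$.

Behrend's spectral sequence is defined by filtering $K(X\lcom)$ by
$m$. Here $X\lcom$ is a realization of the given cofoliation, chosen
so that vector bundles on the $X_n$ have no higher cohomology.

\begin{prop}\label{compare}
Let $X\lcom$ be such a realization, and let $(\Xi,D)$ be the
resolution and the curving defined by the cofoliation. Filter $\wW$ by
degree. Then there is an isomorphism
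$$K(X\lcom)\cong R\Gamma(X,\wW)$$
in the filtered derived category. On $E_1$-terms, it induces the
isomorphism
$$\bigoplus_{p+k=m}H^n(X,\Lambda^{p-k}\Omega\otimes S^k\Upsilon)
\longrightarrow H^n(X,\wW^m)$$
defined by $D$. It is compatible with the identifications of the
cohomology of both sides with $H_{DR}(X)$.
\end{prop}
\begin{pf}
For every chart $U$ we have the flat groupoid $U\lcom$ of
Example~\ref{connection}. It presents $U$, and its associated bundles
are $\Xi_U$ and $\Upsilon|_U$. Morphisms of charts induce horizontal
morphisms. So $\kK(U)=K(U\lcom)$ defines a complex of sheaves $\kK$ on
$X$. We filter it by $m$; this filtration is finite in every degree.

Up to a shift by $m$, $\gr^m\kK(U)$ is the \v Cech complex, with
respect to $U_0\to U$, of the vector bundle
$\bigoplus_{p+k=m}\Lambda^{p-k}\Xi_U\otimes S^k\Upsilon|_U$. As
$U_0\to U$ has local sections, the complex of sheaves $\gr^m\kK$ is
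exact in positive \v Cech degrees. The $\partial$-closed elements of
\v Cech degree zero form a subcomplex
$$(\Lambda\Xi\otimes S\Upsilon,\ \phi+d')\subset\kK\,,$$
and the inclusion is therefore a filtered quasi-isomorphism.

This subcomplex is a sheaf of differential graded algebras, which
contains $\Obig\com$ and $\Xi$. So it receives a morphism from $\wW$.
By Example~\ref{cofol}, we have $(\phi+d')\xi=\bar\xi+D\xi$. So the
morphism sends $\sigma(\bar\xi)=d\xi-D\xi$ to $\bar\xi$, which means
that it is inverse to the isomorphism (\ref{sigma}) defined by $D$. We
have constructed a filtered quasi-isomorphism $\wW\to\kK$.

The projections $U\lcom\to X\lcom$ are horizontal, and compatible as
$U$ varies. We obtain filtered morphisms
$$K(X\lcom)\longrightarrow\Gamma(X,\kK)\longrightarrow
R\Gamma(X,\kK)\stackrel{\sim}{\longleftarrow}R\Gamma(X,\wW)\,.$$
To compute their effect on $E_1$, let
$V=\Lambda^{p-k}\Omega\otimes S^k\Upsilon$. The sheaves
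$U\mapsto\Gamma(U_n,V)$ form a resolution of $V$. Its complex of
global sections is $\Gamma(X\lcom,V)$, which is a summand of
$\gr^mK(X\lcom)$ and computes $H^\ast(X,V)$ by the choice of $X\lcom$.
On this summand, the first arrow comes from the morphism of this
resolution to $\gr^m\kK$ which is induced by $\Omega\subset\Xi$. So on
$E_1$ we get the natural maps
$$H^n(X,\Lambda^{p-k}\Omega\otimes S^k\Upsilon)\longrightarrow
H^n(X,\Lambda^{p-k}\Xi\otimes S^k\Upsilon)\,.$$
They are bijective by Lemma~\ref{small}. This proves the first two
claims.

Finally, the identification of the cohomology of $K(X\lcom)$ with
$H_{DR}(X)$ in \cite[\S4.3]{Beh} is made by means of the maps
$K(X\lcom)\to\kK(X_i)\leftarrow\Obig\com(X_i)$, for $i\geq0$. These
are the maps we have used.
\end{pf}

\subsection{Conclusions}

\begin{them}\label{main}
Let $X$ be a differentiable stack, a holomorphic stack, or a smooth
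algebraic stack over any ring $\kk$. Let $[\Omega\to\Upsilon]$ be a
global resolution of $L_X$, and $\Xi$ the corresponding extension
(Lemma~\ref{same}).

(i) There is a first quadrant spectral sequence
$$E_1^{m,n}=H^n(X,W^m)\Longrightarrow H^{m+n}_{DR}(X)\,,$$
which depends only on $\Xi$. Here $W^m$ is a vector bundle, filtered
with quotients $\Lambda^{p-k}\Omega\otimes S^k\Upsilon$, for $p+k=m$.

(ii) These filtrations all split if and only if $\kappa=0$. In this
case, every curving turns the spectral sequence into a Cartan--Getzler
spectral sequence
$$E_1^{m,n}=\bigoplus_{p+k=m}
H^n(X,\Lambda^{p-k}\Omega\otimes S^k\Upsilon)
\Longrightarrow H^{m+n}_{DR}(X)\,,$$
whose differential $d_1$ is induced by $\phi+D+h$. If the curving is
closed, every row of $E_1$ is the total complex of a double complex.

(iii) If $2$ is invertible in $\kk$, then $\Xi$ has an enlargement
whose curvature class is zero. Hence $X$ has a Cartan--Getzler
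spectral sequence.

(iv) Under the hypotheses of \cite[\S4.3]{Beh}, suppose that $\Xi$ and
its curving come from a cofoliation. Then the spectral sequence of
(ii) is the one constructed there, for every choice of realization. In
particular, Behrend's spectral sequence is an invariant of the
cofoliation in the algebraic case, too.
\end{them}
\begin{pf}
Filtering $\wW$ by degree, we get the spectral sequence
$$E_1^{m,n}=H^n(X,\wW^m)\Longrightarrow\hh^{m+n}(X,\wW)\,.$$
Lemma~\ref{qis} identifies the abutment, and
Proposition~\ref{bundles} identifies the $E_1$-term. This proves (i).

The filtration of $W^2$ is (\ref{smalltwo}). By
Lemma~\ref{splittings}, it splits if and only if there is a curving,
that is, if and only if $\kappa=0$. A curving splits the filtrations
of all $W^m$, by (\ref{sigma}). The differential $d_1$ is induced by
the differential of $\wW$, which is given by (\ref{three}). This
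proves (ii).

Part (iii) follows from Proposition~\ref{enlarge} and (ii). Part (iv)
is Proposition~\ref{compare}, together with the fact that $(\Xi,D)$
depends only on the cofoliation.
\end{pf}

For example, by Examples~\ref{atiyah} and~\ref{atiyahcurv}, Getzler's
spectral sequence exists for the action of any smooth group scheme on
any smooth algebraic space, over any ring.

Let $\Xi$ and $\Xi'$ be resolutions on the stacks $X$ and $Y$. A
{\bf morphism} $(X,\Xi)\to(Y,\Xi')$ consists of a morphism $f:X\to Y$
and, for every map $g:U\to V$ over $f$ from a chart of $X$ to a chart
of $Y$, a linear map $g^\ast\Xi'_V\to\Xi_U$ extending the pullback of
1-forms. These maps have to be compatible with morphisms of charts on
either side. An enlargement $\Xi\subset\Xi'$ defines a morphism
$(X,\Xi')\to(X,\Xi)$.

\begin{prop}[naturality]
The spectral sequence (\ref{twisted}) is contravariantly functorial in
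the pair $(X,\Xi)$.
\end{prop}
\begin{pf}
By (\ref{local}), the universal property of the Weil complex also
holds for each of its components. So a morphism induces compatible
maps of complexes $g^{-1}\wW'_V\to\wW_U$. Choose atlases with a map
$X_0\to Y_0$ over $f$, and use (\ref{descent}) to obtain a morphism of
spectral sequences. Any two such choices map to their disjoint union,
so they give the same morphism.
\end{pf}

\begin{prop}[multiplicativity]
The spectral sequence (\ref{twisted}) is a spectral sequence of
$\kk$-algebras. The product on $E_1$ is the cup product of the sheaf
of algebras $W$, and the product on the abutment is the usual one.
\end{prop}
\begin{pf}
The filtration of the sheaf of differential graded algebras $\wW$ by
degree is multiplicative. Both $W\to\wW$ and $\Obig\com\to\wW$ are
morphisms of algebras.
\end{pf}

\begin{numrmk}
By Lemma~\ref{qis}, the Hodge filtration of the same complex $\wW$
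gives the Hodge to de Rham spectral sequence (\ref{hodge}). One may
also filter $\wW$ by the sum of the two weights, $p+m=2p+k$. For any
resolution, the resulting $E_1$-term is the direct sum of all
$H^n(X,\Lambda^{p-k}\Omega\otimes S^k\Upsilon)$. But its rows are no
longer indexed by $n$, so this is not a Cartan--Getzler spectral
sequence.
\end{numrmk}

\subsubsection{The resolution has to be changed}

\begin{prop}\label{threefold}
There are a smooth quasi-projective threefold $X$ over $\cc$ and a
global resolution $[\Omega\to\Upsilon]$ of $L_X$, for which there is
no spectral sequence of vector spaces of the form (\ref{split}).
\end{prop}
\begin{pf}
Let $S$ be the blow-up of $\pp^2$ in a point, with exceptional curve
$C$. Put $Y=S\times\pp^1$, $Z=C\times\{\infty\}$ and $X=Y\setminus Z$.
We have $H^n(Y,\Omega^j_Y)=0$ for $n\neq j$. As $Z$ has codimension
two, $H^0(X,\Omega^j_X)=0$ for $j>0$, and $H^2_{DR}(X)=H^2_{DR}(Y)$
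has dimension $3$.

For a vector bundle $V$ on $S$, the K\"unneth formula for local
cohomology gives
$$H^2_Z(Y,V\boxtimes\O)=H^1_C(S,V)\otimes H^1_\infty(\pp^1,\O)\,,$$
and the second factor has infinite dimension. We have
$H^1_C(S,\O)=0$, because $H^1(S,\O)=0$ and all functions on
$S\setminus C$ are constant. We have $H^1_C(S,\Omega_S)\neq0$, because
the class of $C$ in $H^1(S,\Omega_S)$ is non-zero, but vanishes on
$S\setminus C$. The long exact sequence of local cohomology now shows
that $H^1(X,\O)=0$, and that $H^1(X,\Omega_X)$ has infinite dimension.

Choose a subspace $H\subset H^1(X,\Omega_X)$ of dimension $4$. Put
$\Upsilon=H\otimes\O$, and let
$$0\longrightarrow\Omega_X\longrightarrow\Omega\longrightarrow
\Upsilon\longrightarrow0$$
be the tautological extension. By Example~\ref{manifold}, it defines a
resolution.

We claim that $H^0(X,\Lambda^j\Omega)=0$ for $j>0$. This bundle is
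filtered with quotients $\Omega^i_X\otimes\Lambda^{j-i}H$, which have
no sections for $i>0$. So $H^0(X,\Lambda^j\Omega)$ embeds into the
kernel of the connecting map
$\Lambda^jH\to H^1(X,\Omega_X)\otimes\Lambda^{j-1}H$. Up to sign, this
map is the comultiplication $\Lambda^jH\to H\otimes\Lambda^{j-1}H$
followed by the inclusion. It is injective, which proves the claim.

In a spectral sequence (\ref{split}) we would therefore have
$$E_1^{0,1}=E_1^{1,0}=E_1^{3,0}=0\qquad\text{and}\qquad E_1^{2,0}=H\,.$$
No non-zero differential could enter or leave the position $(2,0)$. So
$H$ would embed into $H^2_{DR}(X)$, which is impossible by dimension.
\end{pf}

\subsubsection{A stack without cofoliations}

We use two standard results. Vector bundles on a proper Lie groupoid
have no higher cohomology \cite[Proposition 1]{Cra}. A transitive Lie
algebroid over a connected manifold with $\pi_2=0$ is integrable, and
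hence is the Atiyah algebroid of a principal bundle~\cite{CF}.

\begin{prop}\label{gerbe}
Let $X$ be a differentiable $S^1$-gerbe over $M=S^3$ with non-zero
Dixmier--Douady class. Then $X$ has a resolution with a curving, but
no resolution with a closed curving. In particular, $X$ has no
cofoliation.
\end{prop}
\begin{pf}
The gerbe is presented by a central $S^1$-extension of the \v Cech
groupoid of an open cover of $M$. It has a connective
structure~\cite{Bry}, and this is a connection on the groupoid
\cite[\S2.3]{Beh}. So $X$ has a resolution. The groupoid is proper, so
$\kappa=0$.

Now let $\Xi$ be any resolution, and suppose that $D$ is a closed
curving on it. The group $S^1$ acts trivially on $\Omega$. For
otherwise the determinant of a non-zero weight space in
$\Omega\otimes\cc$ would trivialize a non-zero power of the gerbe. So
$\Omega$ is the pullback of a bundle $E^\vee$ on $M$. By
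Lemma~\ref{small}, we have
$$\Gamma(X|_V,\Lambda^j\Xi)=\Gamma(V,\Lambda^jE^\vee)$$
for every open $V\subset M$. Thus $D$ makes $\Lambda E^\vee$ a sheaf
of differential graded algebras under $\Omega_M\com$. In other words,
$E$ is a Lie algebroid. It is transitive, because
$\Omega_M\to\Omega_U\to\Xi_U$ is injective on fibres, for every chart
$U$.

Since $\pi_2(M)=0$, the algebroid $E$ is the Atiyah algebroid of a
principal bundle on $S^3$. This bundle is trivial, as $\pi_2$ of a Lie
group vanishes. So the anchor of $E$ has a section which preserves
brackets, and therefore
\begin{equation}\label{inject}
H^3_{DR}(M)\longrightarrow H^3\big(\Gamma(M,\Lambda E^\vee),D\big)
\end{equation}
is injective.

By Theorem~\ref{main} and properness, the complex $\Gamma(X,\wW)$
computes $H_{DR}(X)$. Because $h=0$, the projection from
$\wW=\Lambda\Xi\otimes S\Upsilon$ to $(\Lambda\Xi,D)$ is a morphism of
complexes. So (\ref{inject}) factors through the pullback
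$H^3_{DR}(M)\to H^3_{DR}(X)$. But this pullback kills the
Dixmier--Douady class, since a gerbe becomes trivial when pulled back
to itself. This is a contradiction.
\end{pf}

\end{document}
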